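\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[top=1in,bottom=1in,left=1.25in,right=1.25in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ZT}{\mathbb{Z}_2}
\newcommand{\tL}{\tilde{L}}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\we}{\wedge}
\newcommand{\ep}{\epsilon}
\newcommand{\al}{\alpha}
\newcommand{\Lam}{\Lambda}
\newcommand{\LS}{\lesssim}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vol}{\operatorname{vol}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

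\begin{document}
\title[Uniqueness and Obstructions for Branched Deformations]{Uniqueness and Obstructions for the Branched Deformations of Special Lagrangian Submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A nondegenerate $\ZT$ harmonic 1-form $\al$ on a closed special Lagrangian submanifold $L$ generates special Lagrangian submanifolds converging to $2L$, by work of He and of He, Rzemieniecki and Walpuski. We prove the converse when the graph of $\al$ is embedded: every special Lagrangian integral cycle that is close to $2L$ in the direction of $\al$ is smooth and belongs to this family. The same holds for every multiplicity. We also show that nondegeneracy cannot be removed from the existence theorem. In each dimension $n\geq4$ we construct a noncompact Calabi-Yau manifold, a closed special Lagrangian submanifold, and a $\ZT$ harmonic 1-form with smooth branch locus which is not tangent to any sequence of special Lagrangian cycles.
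\end{abstract}
\maketitle

\section{Introduction}

A Calabi-Yau $n$-fold $(X,J,\omega,\Omega)$ is a K\"ahler manifold of complex dimension $n$ with a parallel holomorphic volume form, normalized so that $\Re\Omega$ is a calibration. We do not require $X$ to be compact. The submanifolds calibrated by $\Re\Omega$ are the special Lagrangian submanifolds of Harvey and Lawson \cite{HL}. A \emph{special Lagrangian cycle} is a compactly supported integral current without boundary that is calibrated by $\Re\Omega$. It may be singular and may have multiplicities.

Let $L$ be a closed connected immersed special Lagrangian submanifold. We pull the Calabi-Yau structure back to a Weinstein neighborhood $U\subset T^*L$, and write $m_t$ for multiplication by $t$ in the fibers. McLean \cite{McL} showed that the deformations of $L$ are governed by harmonic 1-forms. Donaldson \cite{Don} proposed that those of $2L$ should be governed by the $\ZT$ harmonic 1-forms of Taubes \cite{Tau}.

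Let $\Sigma\subset L$ be a nonempty closed submanifold of codimension two. For us a $\ZT$ harmonic 1-form is a bounded harmonic 1-form $\al$ on $L\setminus\Sigma$ with values in a flat real line bundle whose monodromy around $\Sigma$ is $-1$. In a complex coordinate $z$ normal to $\Sigma$, its leading term is $\Re d(Bz^{3/2})$. It is \emph{nondegenerate} if $B$ has no zeros. We write $\tL\to L$ for the associated branched double cover and $\Gamma_\al\subset T^*L$ for the closure of the graph of $\pm\al$.

He \cite{He} proved that a nondegenerate $\al$ generates immersed special Lagrangian submanifolds, diffeomorphic to $\tL$, that converge to $2L$. The strongest existence theorem we know is due to He, Rzemieniecki and Walpuski \cite{HRW}. They construct a family $\tL_{t,c}$, with $t$ and $c\in H^1(\tL;\R)$ small, such that $m_t^{-1}(\tL_{t,c})$ depends smoothly on $(t,c)$ and equals $\Gamma_\al$ at $(0,0)$. They also treat every multiplicity. Their moduli space consists of smooth immersions and carries the $C^\infty$ topology of the rescaled graphs. A sequence of special Lagrangians converging to $2L$, even a sequence of smooth ones, has no a priori bounds in this topology. It could develop singularities or small handles along the branch locus.

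To speak of the direction of an arbitrary cycle $T$ in $U$, we take a compact set $\Gamma\subset T^*L$ and put
\[
D_t(T,\Gamma)=\int\dist\big(m_t^{-1}(\cdot),\Gamma\big)^2\,d\|T\|,
\]
where the distance is that of the Sasaki metric. We say that $\Gamma$ is a \emph{blow-up} of a sequence $T_i$ if $D_{t_i}(T_i,\Gamma)\to0$ for some positive $t_i\to0$. This is the $L^2$ notion of blow-up that goes back to Almgren \cite{Alm}. A full analogue of McLean's theorem would answer both parts of the following question affirmatively.

\begin{question}\label{question}
\begin{itemize}
\item[(a)] Does every special Lagrangian cycle near $2L$ in the direction of a nondegenerate $\al$ belong to the branched deformation family?
\item[(b)] Is every $\ZT$ harmonic 1-form, degenerate or not, a blow-up of special Lagrangian cycles?
\end{itemize}
\end{question}

Our first theorem answers (a) when $\Gamma_\al$ is embedded.

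\begin{theorem}\label{thm_main}
Let $\al$ be a nondegenerate $\ZT$ harmonic 1-form on $L$ with no zeros outside $\Sigma$. There is $\delta>0$ with the following property. If $0<t<\delta$, and $T$ is a special Lagrangian cycle in $U$ that is homologous to $2[L]$ and satisfies $D_t(T,\Gamma_\al)<\delta$, then $T=\tL_{t,c}$ for a unique $c$. In particular, $T$ is a smooth embedded submanifold of $U$, of multiplicity one and diffeomorphic to $\tL$.
\end{theorem}

No regularity, exactness or Floer-theoretic unobstructedness is assumed of $T$. Since a mass minimizer in the class $2[L]$ is calibrated, the theorem applies to all such minimizers. Some hypothesis on the zeros is needed, because double points can be replaced by Lawlor necks; see Section \ref{sec_remarks}.

The proof does not depend on the multiplicity or on a model for the branching. The next statement uses the nondegenerate multivalued harmonic 1-forms of \cite{HRW}, which we recall in Definition \ref{def_nondeg}.

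\begin{theorem}\label{thm_general}
Let $j:\Lam\to T^*L$ be a connected nondegenerate multivalued harmonic 1-form of multiplicity $k$, and let $\Lam_{t,c}$ be the family of Theorem \ref{thm_HRW}. There is $\delta>0$ such that the following hold for $0<t<\delta$.
\begin{itemize}
\item[(i)] Let $W_\delta\subset T^*\Lam$ be the Weinstein neighborhood of $\Lam$ of radius $\delta$. Every integral cycle in $W_\delta$ that is homologous to $\Lam$ and is special Lagrangian for the Calabi-Yau structure pulled back by $m_t$ equals $\Lam_{t,c}$ for a unique $c$.
\item[(ii)] Suppose that $j$ is an embedding. Every special Lagrangian cycle $T$ in $U$ that is homologous to $k[L]$ and satisfies $D_t(T,j(\Lam))<\delta$ equals $m_t(\Lam_{t,c})$ for a unique $c$.
\end{itemize}
\end{theorem}

The answer to (b) is negative, already for the mildest degeneracy.

\begin{theorem}\label{thm_obstruction}
For every $n\geq4$ there are a noncompact Calabi-Yau $n$-fold $X$, a closed embedded special Lagrangian submanifold $L\subset X$, and a $\ZT$ harmonic 1-form $\al$ on $L$ such that
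\begin{itemize}
\item[(i)] the branch locus $\Sigma$ is smooth, $\al$ has no zeros outside $\Sigma$, and the leading coefficient $B$ is transverse to the zero section;
\item[(ii)] $\Gamma_\al$ is not a blow-up of any sequence of special Lagrangian cycles homologous to $2[L]$.
\end{itemize}
\end{theorem}

When $n=4$, the coefficient $B$ in the example vanishes at only finitely many points. The manifold $X$ is a Calabi-Yau neighborhood of $L$, as in the applications in \cite{He}. We do not settle (b) for $n=3$ or for compact $X$.

There are two difficulties in Theorem \ref{thm_general}. The first is that the curvature of $\tL_{t,c}$ is of order $t^{-2}$ along the branch locus, so Allard's theorem does not apply there at any scale independent of $t$. We use no regularity theory near the branch locus. The Laplacian of a function on a special Lagrangian cycle is the restriction of a differential form that stays smooth as $t\to0$. This gives a Caccioppoli inequality for the defining functions of $\Lam_{t,c}$, which prevents the distance from $T$ to $\Lam_{t,c}$ from concentrating on the branch locus. The strategy of proving nonconcentration and then passing to a linear limit is that of Simon \cite{Sim93}.

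The second difficulty is to pass from $L^2$ closeness to closeness of supports. For minimizing currents near parallel planes such a height bound is proved in \cite{DMS}. We need it at heights much smaller than the curvature of $L$, and we derive it from a special Lagrangian form of the refined Kato inequality of Stein and Weiss \cite{SW}.

Among other related results, Abouzaid and Imagi \cite{AI} classify unobstructed immersed special Lagrangians near $L$ under hypotheses on $\pi_1(L)$. For the linear equation, local uniqueness with smooth branch locus is proved in \cite{Don,Sun}, regularity of the branch locus is studied in \cite{LPZ}, and rigidity on $\R^n$ in \cite{LMZ}. Perturbations of degenerate forms are studied in \cite{HS}. The bibliography of \cite{CH} lists a work on obstructions for degenerate $\ZT$ harmonic 1-forms, which we have not seen. The metric in Theorem \ref{thm_obstruction} is obtained from Mayrand's extension \cite{May} of the Feix--Kaledin construction.

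The paper is organized as follows. Section \ref{sec_geometry} describes the rescaled geometry and the branched deformation family. Section \ref{sec_support} proves the convergence of supports, and Section \ref{sec_uniqueness} proves Theorems \ref{thm_main} and \ref{thm_general}. Section \ref{sec_obstruction} proves Theorem \ref{thm_obstruction}. Section \ref{sec_remarks} discusses the hypotheses.

\textbf{Conventions.} We assume $n\geq2$. The constants in $\LS$ and $O(\cdot)$ are independent of $t$ and of the cycle. An integral without a measure, of a function, is taken against the mass measure of the cycle under discussion. We refer to \cite{Sim83} for the constancy theorem, slicing, monotonicity and Allard's theorem.

\section{Special Lagrangian Geometry over the Cotangent Bundle}\label{sec_geometry}

In this section we set up a calculus on special Lagrangian cycles that is uniform under rescaling, and we recall the existence theorem of \cite{HRW}.

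\subsection{The rescaled Calabi-Yau structure}
Let $\pi:T^*L\to L$ be the projection, let $x$ be coordinates on $L$, and let $y$ be the dual coordinates, so that $\omega=\sum dx_l\we dy_l$. We choose the Weinstein neighborhood $U$ to be a disc bundle, relatively compact in a larger one, whose fibers are orthogonal to $L$ along the zero section. For $t>0$ put
\[
G_t=m_t^*g_X,\qquad \Theta_t=m_t^*\Re\Omega,\qquad \Psi_t=t^{-1}m_t^*\Im\Omega .
\]
Since $\Im\Omega$ restricts to zero on $L$, these closed forms extend smoothly to $t=0$ on bounded sets, with
\[
\Theta_0=\pi^*\vol_L,\qquad \Psi_0=d\Big(\sum y_l\,{\star}dx_l\Big).
\]
Over the center of a normal coordinate system, $\Psi_0=\sum dy_l\we\star dx_l$.

We call a plane or an integral current \emph{$t$-special} if it is calibrated by $\Theta_t$ for the metric $G_t$. Thus $T$ is $t$-special exactly when $(m_t)_*T$ is special Lagrangian. The forms $\omega$ and $\Psi_t$ vanish on $t$-special planes. For a function $F$ put $X_F=\sum(F_{x_l}\pa_{y_l}-F_{y_l}\pa_{x_l})$, so that $\iota_{X_F}\omega=-dF$. McLean's identity $\iota_v\Im\Omega=-\star\iota_v\omega$ on special Lagrangian planes becomes
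\begin{equation}\label{eq_mclean}
(\iota_{X_F}\Psi_t)|_P=\star(dF|_P)
\end{equation}
on a $t$-special plane $P$, where $\star$ is defined by $G_t$.

On a $t$-special cycle $T$, let $\na$ be the tangential gradient for $G_t$. We write $\Xi(P)$ for the value of an $n$-form $\Xi$ on the unit tangent $n$-vector, and define
\[
\Delta F=(\Lie_{X_F}\Psi_t)(P).
\]
Evaluating $T$ on $d(u\,\iota_{X_F}\Psi_t)$ and using \eqref{eq_mclean}, we obtain
\begin{equation}\label{eq_parts}
\int\langle\na u,\na F\rangle=-\int u\,\Delta F .
\end{equation}
Since $X_{f(F_1,\dots,F_m)}=\sum f_lX_{F_l}$, the operator $\Delta$ obeys the usual chain rule.

We shall use the mean value inequality for stationary integral varifolds \cite[\S17]{Sim83}. Suppose that $T$ has bounded mass, $q\in\spt T$, and $u\geq0$ is $C^2$ near $\spt T\cap B_r(q)$ with $\Delta u\geq-a$, where $a\geq 0$. Then for small $r$,
\begin{equation}\label{eq_mean}
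u(q)\LS r^{-n}\int_{B_r(q)}u+ar^2 .
\end{equation}
The ball is taken for $G_t$. The inequality is uniform in $t$ because $m_t$ is an isometry onto its image in the fixed manifold $U$.

\begin{lemma}\label{lem_sheet}
Let $O\subset L$ be a coordinate ball and let $t_i\to0$. Let $T_i$ be $t_i$-special currents of bounded mass in a bounded subset of $T^*O$, with no boundary over $O$ and with $\pi_*T_i=[O]$. Over any $O'\Subset O$, for large $i$, the current $T_i$ is the graph of a smooth 1-form $u_i$. If $u_i'$ comes from a second such sequence and $O''\Subset O'$, then
\[
\|u_i-u_i'\|_{C^m(O'')}\leq C_m\|u_i-u_i'\|_{L^2(O')}.
\]
\end{lemma}
\begin{proof}
The currents $(m_{t_i})_*T_i$ converge to $[O]$ by the constancy theorem. They are calibrated, so their mass measures converge too. By Allard's theorem they are locally graphs of 1-forms $t_iu_i$ that tend to zero smoothly. Both $t_iu_i$ and $t_iu_i'$ solve the minimal surface system. Their difference therefore solves a homogeneous linear elliptic system with uniformly smooth coefficients.
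\end{proof}

\subsection{The weight of a differential form}
We work in a fixed bounded subset of $T^*L$. There $G_t$ is uniformly equivalent to $|dx|^2+t^2|dy|^2$. On a $t$-special cycle put
\[
\rho^2=1+\sum|\na y_l|^2 .
\]
Then $|\na x|\LS1$ and $t\rho\LS1$. A change of coordinates changes $\rho$ by a bounded factor. In global integrals we fix one choice by a partition of unity.

\begin{definition}
A form has \emph{weight $l$} if it is a sum of terms
\[
f\,t^{\max(m-l,0)}\,dy_{i_1}\we\dots\we dy_{i_m}\we dx_{j_1}\we\dots\we dx_{j_r},
\]
where $f$ and all its derivatives are bounded independently of $t$.
\end{definition}

An $n$-form of weight $l$ satisfies $\Xi(P)=O(\rho^l)$. The form $\Theta_t$ has weight $0$ and $\Psi_t$ has weight $1$. The Lie derivative along a vector field with bounded derivatives raises the weight by at most one. The Lie derivative along $X_{y_l}=-\pa_{x_l}$ preserves it, so
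\begin{equation}\label{eq_Deltay}
\Delta y_l=O(\rho).
\end{equation}
Finally, by \eqref{eq_mclean}, the form
\begin{equation}\label{eq_mu}
\mu_t=\Theta_t+\sum dy_l\we\iota_{X_{y_l}}\Psi_t
\end{equation}
has weight $2$ and satisfies $\mu_t(P)=\rho^2$.

\subsection{Nondegenerate multivalued harmonic 1-forms}

\begin{definition}[\cite{HRW}]\label{def_nondeg}
A \emph{nondegenerate multivalued harmonic 1-form} is a Lagrangian immersion $j:\Lam\to T^*L$ of a closed manifold such that $j^*\Psi_0=0$ and the differential of $p=\pi\circ j$ has kernel of dimension at most $2$ everywhere.
\end{definition}

It is shown in \cite{HRW} that the graph of a nondegenerate $\ZT$ harmonic 1-form is such an immersion, with $\Lam=\tL$. It is an embedding exactly when the form has no zeros outside $\Sigma$.

Fix $j$ with $\Lam$ connected. Let $K$ be the critical set of $p$ and put $R=\Lam\setminus K$. For a 1-form $\vartheta$ on $\Lam$, choose a vector field $V$ along $j$ with $j^*\iota_V\omega=-\vartheta$, and define
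\[
H\vartheta=j^*\iota_V\Psi_0 .
\]
This does not depend on the choice of $V$. On $R$, the operator $H$ is the Hodge star of $p^*g_L$ for the pulled back orientation.

At a point where $\ker dp$ has dimension $d$, we can choose normal coordinates on $L$ such that $T\Lam$ is spanned by $\pa_{y_1},\dots,\pa_{y_d}$ and by vectors $\pa_{x_l}+\lambda_l\pa_{y_l}$ with $l>d$. If $d=1$, then $\Psi_0$ does not vanish on this plane. So $d=2$ on $K$. At a point of $K$ we split these coordinates as
\[
x=(z,s),\qquad y=(\zeta,\eta),\qquad z,\zeta\in\R^2,\quad s,\eta\in\R^{n-2}.
\]
Near this point $\Lam$ is a graph $z=z_0(\zeta,s)$, $\eta=\eta_0(\zeta,s)$, and $K=\{\pa_\zeta z_0=0\}$. We call this an \emph{adapted chart}. Near a point of $R$ we use the same notation with $z$ and $\zeta$ absent.

The structure of $p$ is also studied in \cite{HRW}. We include a proof of the facts we need.

\begin{lemma}\label{lem_structure}
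The set $K$ has measure zero and the fibers of $p$ are finite. The local forms $j^*\mu_0$ vanish nowhere. They define an orientation of $\Lam$ for which $p|_R$ preserves orientation.
\end{lemma}
\begin{proof}
In an adapted chart centered on $K$, the Lagrangian condition gives a function $v$ with $z_0=-\pa_\zeta v$ and $\eta_0=\pa_sv$. The coefficient of $j^*\Psi_0$ is a smooth function of the 2-jet of $v$. It vanishes whenever $\pa_\zeta^2v=0$, because every term of $\Psi_0$ contains at least $n-1$ factors $dx$. At the center, its linear part in $\pa_\zeta^2v$ is $-\operatorname{tr}\pa_\zeta^2v$. So on a smaller chart
\begin{equation}\label{eq_slice}
\sum_{a,b=1}^2A^{ab}(\zeta,s)\,\pa_{\zeta_a}\pa_{\zeta_b}v=0,
\end{equation}
with $A^{ab}$ smooth and positive definite.

By strong unique continuation for \eqref{eq_slice} (see \cite{HW}), there are two possibilities on each disc $s=\mathrm{const}$. Either $v$ is affine on the disc, or at each point $v$ minus its affine part has a nonzero leading Taylor polynomial, which is harmonic for the frozen coefficients. In the second case the zeros of $\pa_\zeta^2v$ and the level sets of $\pa_\zeta v$ are discrete in the disc. So the first sentence of the lemma follows once we exclude the affine case.

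Let $\mathcal Z$ be the set of points of $\Lam$ lying on a germ of a surface on which $p$ is constant. In an adapted chart, $\mathcal Z$ is the union of the discs on which $v$ is affine. Hence $\mathcal Z$ is closed. Suppose it is nonempty, and center a chart at a maximum of $|j|^2$ on $\mathcal Z$. On the disc $s=0$ we have $x=0$ and $\pa_\zeta^2v=0$. Differentiating \eqref{eq_slice} in $s$ shows that every component of $y=(\zeta,\pa_sv)$ solves \eqref{eq_slice} on this disc. So $|y|^2$ is a strict subsolution with an interior maximum, which is impossible.

On $R$, the form $j^*\mu_0$ is a positive multiple of $p^*\vol_L$. At the center of an adapted chart on $K$ we have $Hd\zeta_1=-d\zeta_2\we ds$, $Hd\zeta_2=d\zeta_1\we ds$ and $Hd\eta=0$, where $ds=ds_1\we\dots\we ds_{n-2}$. So $j^*\mu_0=-2\,d\zeta_1\we d\zeta_2\we ds\neq0$ there. A linear change of $y$ at this point leaves the sum in \eqref{eq_mu} nonzero, since $H$ is semidefinite. As $R$ is dense, the local orientations agree.
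\end{proof}

The \emph{multiplicity} of $j$ is the degree $k\geq1$ of $p$.

\subsection{The branched deformation family}
Extend $j$ to a local symplectomorphism from a neighborhood $W$ of the zero section of $T^*\Lam$ to $T^*L$, and pull all structures back to $W$. Let $W_\delta\subset W$ be the disc bundle of radius $\delta$. The following is the theorem of \cite[\S1]{HRW} on special Lagrangians, written in this chart. It extends the main theorem of \cite{He}.

\begin{theorem}[\cite{HRW}]\label{thm_HRW}
There is a smooth family of closed 1-forms $\theta_{t,c}$ on $\Lam$, defined for $(t,c)$ near the origin of $\R\times H^1(\Lam;\R)$, such that $\theta_{0,0}=0$, $[\theta_{t,c}]=c$, and $\Psi_t$ vanishes on the graph $\Lam_{t,c}\subset W$ of $\theta_{t,c}$.
\end{theorem}

For small $t>0$ the graph $\Lam_{t,c}$ is $t$-special, since it is connected and $\Theta_t$ is positive on it somewhere. Let $h_c$ be the derivative of $\theta_{0,\tau c}$ at $\tau=0$. It is a smooth closed 1-form in the class $c$ with $dHh_c=0$.

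\begin{lemma}\label{lem_hodge}
Let $\vartheta$ be a closed $L^2$ 1-form on $\Lam$ such that $\int_\Lam du\we H\vartheta=0$ for all smooth $u$. Then $\vartheta=h_c$ with $c=[\vartheta]$.
\end{lemma}
\begin{proof}
Write $\vartheta-h_c=du$ with $u\in W^{1,2}$. Approximating $u$ by smooth functions gives $\int_\Lam du\we Hdu=0$. Since $H$ is positive definite on $R$, which has full measure, $du=0$.
\end{proof}

\section{Convergence of the Supports}\label{sec_support}

In this section we show that an $L^2$ blow-up is a uniform blow-up. Nondegeneracy is not used.

\begin{proposition}\label{prop_support}
Let $\Gamma\subset T^*L$ be a compact set that meets every fiber in a nonempty finite set. Let $T_i$ be special Lagrangian cycles in $U$ of bounded mass, with $D_{t_i}(T_i,\Gamma)\to0$ and $t_i\to0$. Then every neighborhood of $\Gamma$ contains $m_{t_i}^{-1}(\spt T_i)$ for large $i$.
\end{proposition}

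\begin{proof}
\textbf{Step 1: the rescaled supports are bounded.} In this step we do not rescale. The coefficient of $dx_1\we\dots\we dx_n$ in $\Im\Omega$ vanishes on $y=0$. Hence $\Delta y_l=O(|y|+|\na y|)$, while $\Delta x_l=O(1)$. For $h=|y|^2_{g_L}$ the chain rule gives $\Delta h\geq-Ch$. By \eqref{eq_mean},
\[
\sup h\LS r^{-n}\int h+r^2\sup h .
\]
Fixing a small $r$, we get $\sup h\LS\int h\LS t_i^2$.

From now on $T_i$ denotes the rescaled cycle. After passing to a subsequence, the supports converge in the Hausdorff sense to a compact set $\Gamma'$. We must show that $\Gamma'\subset\Gamma$. Fix $x_0\in L$ and normal coordinates centered at $x_0$.

\textbf{Step 2: a refined Kato inequality.} A special Lagrangian plane in $\C^n$ has an orthonormal basis $e^{i\phi_l}e_l$, where the $e_l$ form an orthonormal basis of $\R^n$ and $\sum\phi_l\in\pi\mathbb Z$. The singular values of $dy$ on this plane are the $|\sin\phi_l|$, and each is at most the sum of the others.

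Along the zero section the Calabi-Yau structure is the standard one on $T_xL\oplus T_x^*L$. At distance $O(t)$ it differs from this by $O(t)$. Dividing by $t$, we find that the singular values $\sigma_1\geq\dots\geq\sigma_n$ of $dy$ on a $t$-special plane, measured in $T_x^*L$, satisfy
\[
\sigma_1\leq\sigma_2+\dots+\sigma_n+C .
\]
Put $\kappa=1-\frac1{2n}$. By the Cauchy--Schwarz inequality, for $x$ near $x_0$ and every unit vector $\nu\in\R^n$,
\begin{equation}\label{eq_kato}
|\na(\nu\cdot y)|^2\leq\kappa|\na y|^2+C .
\end{equation}

Choose $0<a<1$ with $(2-a)\kappa<1$. Let $F=\Gamma\cap T^*_{x_0}L$ and define
\[
f(y)=\sum_{y'\in F}|y-y'|^a .
\]
With $\nu=(y-y')/|y-y'|$, the chain rule and \eqref{eq_Deltay} give
\[
\Delta|y-y'|^a=a|y-y'|^{a-2}\big(|\na y|^2-(2-a)|\na(\nu\cdot y)|^2\big)+O(\rho)
\]
away from $y'$. So by \eqref{eq_kato}, when $y$ lies in a compact set disjoint from $F$,
\begin{equation}\label{eq_sub}
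\Delta f\geq c|\na y|^2-C,\qquad c>0 .
\end{equation}

\textbf{Step 3: the maximum principle.} Suppose that $S=\Gamma'\cap T^*_{x_0}L$ is not contained in $F$. Let $y_0$ maximize $f$ on the closure of $S\setminus F$. Since $a<1$, every point of $F$ is a strict local minimum of $f$. So $y_0\notin F$.

Choose a closed ball $V$ centered at $y_0$ and disjoint from $F$. For small $\ep>0$, the function $\tilde f=f-\ep|y-y_0|^2$ satisfies $\Delta\tilde f\geq-C$ for $y\in V$, by \eqref{eq_sub}. There is $\ell<\tilde f(y_0)$ with $\tilde f<\ell$ on $S\cap\pa V$. For small $r$ and large $i$, the same inequality holds on $\spt T_i\cap\{|x|\leq r,\ y\in\pa V\}$.

Let $u=\max(\tilde f-\ell,0)^3$ for $y\in V$, and $u=0$ otherwise. Then $u$ is $C^2$ near $\spt T_i\cap\{|x|<r\}$, and $\Delta u\geq-C$ with $C$ independent of $r$. For small $r$ the set $\{|x|\leq r,\ y\in V\}$ is disjoint from $\Gamma$, so its $\|T_i\|$-measure tends to zero. Apply \eqref{eq_mean}, with radius a fixed small multiple of $r$, at points of $\spt T_i$ that converge to $(x_0,y_0)$. In the limit we get $(\tilde f(y_0)-\ell)^3\LS r^2$ for all small $r$. This is a contradiction.
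\end{proof}

\section{Uniqueness of the Branched Deformation Family}\label{sec_uniqueness}

In this section we prove Theorem \ref{thm_general}. Suppose that part (i) fails. Then there are $t_i,\delta_i\to0$ and $t_i$-special cycles $T_i$ in $W_{\delta_i}$, homologous to $\Lam$, such that $T_i$ is not of the form $\Lam_{t_i,c}$. Their masses $T_i(\Theta_{t_i})=\int_\Lam\Theta_{t_i}$ are bounded. We discard finitely many $i$ and pass to subsequences without comment.

\subsection{The choice of periods}
Cover $\Lam$ by finitely many adapted charts, and regard their coordinates as coordinates on open subsets of $W$. Each $T_i$ is homologous to $\Lam$ in $W_{\delta_i}$. So its push-forward under the local projection to the variables $(\zeta,s)$, which is a constant multiple of the chart by the constancy theorem, has multiplicity one.

Apply Lemma \ref{lem_sheet} to $T_i$ and $\Lam_{t_i,0}$. Over compact subsets of $R$, the cycle $T_i$ is then the graph of a 1-form $\theta_i'$, and $\theta_i'\to0$ smoothly.

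The forms $h_c$ are determined by their restrictions to $R$. So there is a linear map $\Pi$ from continuous 1-forms on $R$ to $H^1(\Lam;\R)$, given by integration against finitely many forms compactly supported in $R$, with $\Pi(h_c)=c$. By the implicit function theorem there are $c_i\to0$ such that
\begin{equation}\label{eq_period}
\Pi(\theta_i'-\theta_{t_i,c_i})=0 .
\end{equation}

Put $\Lam_i=\Lam_{t_i,c_i}$. Embed $T^*\Lam$ in a trivial bundle, and define a vector-valued function on $W$ by $\Phi_i(q,\vartheta)=\vartheta-\theta_{t_i,c_i}(q)$ for $\vartheta\in T_q^*\Lam$. Set
\[
E_i^2=\int|\Phi_i|^2\rho^2\,d\|T_i\| .
\]
We have $\sup_{\spt T_i}|\Phi_i|\to0$. Also $E_i>0$, since otherwise $T_i=\Lam_i$ by the constancy theorem.

In an adapted chart, $\Lam_i$ is a graph $z=z_i(\zeta,s)$, $\eta=\eta_i(\zeta,s)$, and $(z_i,\eta_i)\to(z_0,\eta_0)$ smoothly. Put
\[
Z=z-z_i,\qquad N=\eta-\eta_i,\qquad \xi=(Z,N),\qquad e=|\na\xi| .
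\]
Then $(\zeta,s,\xi)$ are coordinates and $e\LS\rho$. Since $\Lam_i$ is Lagrangian,
\begin{equation}\label{eq_darboux}
\omega=\sum dZ_a\we d\zeta_a+\sum ds_l\we dN_l .
\end{equation}
The functions $\xi$ and $\Phi_i$ are both defining functions for $\Lam_i$, so each is a uniformly smooth matrix times the other. Hence $|\xi|$ and $|\Phi_i|$ are comparable, and $|\na\Phi_i|\LS e+|\xi|\rho$.

\subsection{Estimates along the branch locus}
The key step is a pointwise estimate. It does not require the tangent plane of $T_i$ to be close to that of $\Lam_i$. Write $d\zeta\,ds$ for the coordinate volume form of the chart.

\begin{lemma}\label{lem_pointwise}
Let $\Xi$ be an $n$-form of weight $2$, and write $\Xi|_{\Lam_i}=f(\zeta,s)\,d\zeta\,ds$. Then on $T_i$,
\[
\big|\Xi(P)-f\,(d\zeta\,ds)(P)\big|\LS e\rho+|\xi|\rho^2 .
\]
\end{lemma}
\begin{proof}
Replacing the coefficients of $\Xi$ by their values at $\xi=0$ produces an error $O(|\xi|\rho^2)$. Next substitute $d\eta=dN+d\eta_i$. Consider a term that has $m$ factors $dy$, at least one of which is replaced by $dN$. It is bounded by a multiple of $t^{\max(m-2,0)}e\rho^{m-1}\LS e\rho$.

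The remaining terms involve only $d\zeta$, $ds$ and $dz$. In them substitute $dz=dZ+dz_i$. The terms without $dZ$ add up to $f\,d\zeta\,ds$. Each other term is a bounded multiple of a monomial in $dZ$, $d\zeta$ and $ds$ that contains some $dZ_a$. There are only $n-2$ forms $ds_l$, so this monomial has two, three or four factors among $dZ_1,dZ_2,d\zeta_1,d\zeta_2$. If it has two, it is $O(e\rho)$.

Put $\varpi=\sum dZ_a\we d\zeta_a$. A monomial with three such factors is, up to sign, the product of $\varpi$, one of these four forms, and forms $ds_l$. A monomial with four is, up to sign, the product of $\frac12\varpi^2$ and forms $ds_l$. By \eqref{eq_darboux}, $\varpi=\sum dN_l\we ds_l$ on the Lagrangian plane $P$. So these monomials are $O(e\rho)$ and $O(e^2)$ respectively.
\end{proof}

\begin{proposition}\label{prop_cacc}
We have $\int e^2\LS E_i^2$ over compact subsets of each chart, and $\int|\na\Phi_i|^2\LS E_i^2$.
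\end{proposition}
\begin{proof}
The vector field $X_{\xi_l}$ is tangent to $\Lam_i$, because $\Lam_i$ is Lagrangian and $\xi_l$ vanishes on it. So the form $\Lie_{X_{\xi_l}}\Psi_{t_i}$, which has weight $2$, restricts to zero on $\Lam_i$. Lemma \ref{lem_pointwise} gives
\[
|\Delta\xi|\LS e\rho+|\xi|\rho^2 .
\]
Let $\chi$ be a cutoff function of $(\zeta,s)$, so that $|\na\chi|\LS\rho$. By \eqref{eq_parts} with $u=\chi^2\xi_l$,
\[
\int\chi^2e^2\LS\int\chi\,e\,|\xi|\rho+\int\chi^2|\xi|^2\rho^2 .
\]
The first claim follows by the Cauchy--Schwarz inequality. The second follows by summing over the charts.
\end{proof}

The next estimate goes in the opposite direction, with a small constant.

\begin{proposition}\label{prop_hardy}
For every $\ep>0$ there is $C_\ep$ such that, for large $i$ and every smooth vector-valued function $u$,
\[
\int|u|^2\rho^2\leq\ep\int|\na u|^2+C_\ep\int|u|^2 .
\]
\end{proposition}
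\begin{proof}
Use a fixed finite atlas of $L$, and let $r>0$ be small. The fibers of $p$ are finite. So each point of $L$ has a neighborhood $O$ over which, for large $i$, the image of $\spt T_i$ lies in finitely many disjoint sets $\{|y-y'|<r'\}$ with $r'\leq r$. Define $\psi=\frac12|y-y'|^2$ on each of these sets. By \eqref{eq_Deltay},
\[
|\na\psi|\leq r\rho,\qquad \Delta\psi=\rho^2-1+O(r\rho).
\]
Let $\chi$ be a function of $x$ with compact support in $O$. Integrating $|\chi u|^2\Delta\psi$ by parts and absorbing gives
\[
\int|\chi u|^2\rho^2\leq Cr^2\int|\na(\chi u)|^2+C\int|\chi u|^2,
\]
with $C$ independent of $r$. Now sum over a finite family of such functions with $\sum\chi^2=1$. As they depend only on $x$, their gradients are bounded independently of $i$.
\end{proof}

Taking $u=1$ shows that $\int\rho^2$ is bounded. Hence $E_i\to0$.

\begin{proposition}\label{prop_away}
There is a compact set $R_0\subset R$ such that $E_i^2\LS\int_{W|_{R_0}}|\Phi_i|^2$.
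\end{proposition}
\begin{proof}
Propositions \ref{prop_cacc} and \ref{prop_hardy}, with $u=\Phi_i$ and a fixed small $\ep$, give
\begin{equation}\label{eq_E}
E_i^2\LS\int|\Phi_i|^2 .
\end{equation}
In an adapted chart centered on $K$, the $n$-plane $P$ contains a unit vector $v$ with $ds(v)=0$. Then
\[
1\LS|dz(v)|+t_i|dy(v)|\LS e+\big(|\pa_\zeta z_i|+t_i\big)\rho .
\]
Since $\pa_\zeta z_0=0$ on $K$, for each $\ep>0$ there is a neighborhood $O$ of $K$ over which $1\LS e+\ep\rho$ for large $i$. By Proposition \ref{prop_cacc},
\[
\int_{W|_O}|\Phi_i|^2\LS\Big(\sup_{\spt T_i}|\Phi_i|^2+\ep^2\Big)E_i^2 .
\]
For small $\ep$ this can be absorbed in \eqref{eq_E}. Take $R_0=\Lam\setminus O$.
\end{proof}

\subsection{The linear limit}
On the part of $T_i$ over a compact subset of $R$ we have $\Phi_i=\theta_i'-\theta_{t_i,c_i}$. Apply the estimate of Lemma \ref{lem_sheet} to $T_i$ and $\Lam_i$. It shows that
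\[
E_i^{-1}(\theta_i'-\theta_{t_i,c_i})\longrightarrow\vartheta
\]
locally uniformly on $R$. By Proposition \ref{prop_away}, $\vartheta\neq0$. By \eqref{eq_period}, $\Pi(\vartheta)=0$. Over compact subsets of $R$, the measures $\rho^2\|T_i\|$ converge to a measure comparable to $j^*\mu_0$, which is a volume form on all of $\Lam$. So $\vartheta\in L^2(\Lam)$.

Let $V$ be the vertical vector field along $R$ that corresponds to $\vartheta$. Then $j^*\iota_V\omega=-\vartheta$. In each chart $E_i^{-1}\xi\to d\xi(V)$ on $T_i$, locally uniformly over $R$. The next lemma shows that nothing is lost on $K$.

\begin{lemma}\label{lem_limit}
In an adapted chart, let $\Xi_{i,l}$ be $n$-forms of weight $2$, uniformly in $i$, supported over a fixed compact set of the variables $(\zeta,s)$ and converging smoothly to $\Xi_l$. Then
\[
E_i^{-1}\,T_i\Big(\sum_l\xi_l\,\Xi_{i,l}\Big)\longrightarrow\int_\Lam\sum_ld\xi_l(V)\,\Xi_l .
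\]
\end{lemma}
\begin{proof}
Let $u(\zeta,s)$ be smooth with compact support, and apply Lemma \ref{lem_pointwise} to $u\mu_{t_i}$. The integral of the error is $O(E_i)$, by Proposition \ref{prop_cacc} and the bound on $\int\rho^2$. Since $T_i$ has degree one over the chart,
\[
\int u\rho^2=T_i(u\mu_{t_i})=\int_{\Lam_i}u\mu_{t_i}+O(E_i)\longrightarrow\int_\Lam u\mu_0 .
\]
The set $K$ is compact and has measure zero. So for each $\ep>0$ it has a neighborhood $O$ such that $\int_{W|_O}\rho^2\leq\ep^2$ for large $i$. By the Cauchy--Schwarz inequality, the part of $T_i$ over $O$ contributes at most
\[
CE_i^{-1}\int_{W|_O}|\xi|\rho^2\LS\ep
\]
to the left side. On the rest, $T_i$ converges smoothly to $\Lam$. As $\vartheta\in L^2$, we may let $\ep\to0$.
\end{proof}

\begin{proposition}\label{prop_harmonic}
The form $\vartheta$ is closed on $\Lam$, and $\int_\Lam du\we H\vartheta=0$ for all smooth $u$.
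\end{proposition}
\begin{proof}
Both statements are local, so we work in an adapted chart, which we take to be a box in $(\zeta,s,\xi)$.

By \eqref{eq_darboux}, the form $\lambda_i=\sum Z_ad\zeta_a-\sum N_lds_l$ satisfies $d\lambda_i=\omega$. Let $\sigma$ be a compactly supported $(n-2)$-form in the variables $(\zeta,s)$. Since $T_i$ is a Lagrangian cycle, $T_i(\lambda_i\we d\sigma)=0$. Any form in $d\zeta$ and $ds$ has weight $2$. So Lemma \ref{lem_limit} gives $\int_\Lam\vartheta\we d\sigma=0$, and $\vartheta$ is closed.

For the second statement we construct a primitive of $\Psi_{t_i}$ in two steps. The notion of weight is unchanged if $d\eta$ is replaced by $dN$. The homotopy formula for $N\mapsto\tau N$, with $(z,s,\zeta)$ fixed, gives
\[
\Psi_{t_i}=\Psi'+d\Big(\sum N_l\beta_l'\Big).
\]
Here $\Psi'$ is the pull-back of $\Psi_{t_i}$ under $N\mapsto0$. The $\beta_l'$ have weight $0$, because they are obtained by contraction with $\pa_{\eta_l}$. The form $\Psi'$ is a closed form in the variables $(\zeta,s,Z)$, and it restricts to zero on $Z=0$, that is, on $\Lam_i$. The homotopy formula for $Z\mapsto\tau Z$ gives
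\[
\Psi'=d\Big(\sum Z_a\beta_a''\Big),
\]
where the $\beta_a''$ involve only $d\zeta$, $ds$ and $dz$.

Altogether $\Psi_{t_i}=d(\sum\xi_l\beta_{i,l})$, where the $\beta_{i,l}$ converge smoothly to forms $\beta_l$. For a compactly supported function $u(\zeta,s)$, each $du\we\beta_{i,l}$ has weight $2$. As $T_i$ is a cycle on which $\Psi_{t_i}$ vanishes,
\[
T_i\Big(\sum\xi_l\,du\we\beta_{i,l}\Big)=-T_i(u\Psi_{t_i})=0 .
\]
On $\Lam$ we have $\sum d\xi_l(V)\,j^*\beta_l=j^*\iota_V\Psi_0=H\vartheta$. Lemma \ref{lem_limit} now gives $\int_\Lam du\we H\vartheta=0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm_general} and \ref{thm_main}]
By Proposition \ref{prop_harmonic} and Lemma \ref{lem_hodge}, $\vartheta=h_c$ for some $c$. Then $c=\Pi(\vartheta)=0$, so $\vartheta=0$. This contradiction proves part (i) of Theorem \ref{thm_general}. The class $c$ in the statement is unique because $[\theta_{t,c}]=c$.

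Now suppose that $j$ is an embedding, and take $\delta_0$ as in (i), so small that $W_{\delta_0}$ embeds in $T^*L$. A cycle $T$ as in (ii) has mass $k\operatorname{Vol}(L)$. By Lemma \ref{lem_structure} and Proposition \ref{prop_support}, the cycle $(m_t^{-1})_*T$ lies in $W_{\delta_0}$ once $\delta$ is small. There it is homologous to $d[\Lam]$ for an integer $d$. Projecting to $L$ gives $dk=k$, so $d=1$ and (i) applies.

Theorem \ref{thm_main} is the case $\Lam=\tL$, with $\tL_{t,c}=m_t(\Lam_{t,c})$.
\end{proof}

\section{An Obstructed $\ZT$ Harmonic 1-form}\label{sec_obstruction}

In this section we prove Theorem \ref{thm_obstruction}. We take $L$ to be a complex Lagrangian surface in a hyperk\"ahler manifold. All special Lagrangian cycles homologous to $2[L]$ are then holomorphic, and we can compute an obstruction of third order.

\subsection{The surface and the harmonic form}
Let $C_0$ be a compact Riemann surface of genus at least $2$, and let $q$ be a holomorphic quadratic differential on $C_0$ with simple zeros. Let $C\to C_0$ be the double cover on which $q$ has a square root $\nu$. Denote its involution by $\sigma$ and the fixed set by $F\subset C$. The form $\nu$ is anti-invariant and vanishes exactly on $F$. Near a point of $F$ there is a coordinate $w$ with $\sigma^*w=-w$ and $\nu=d(w^3)$.

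Put $Y=C\times C$ and $Y^\circ=Y\setminus(F\times F)$. Let $L$ be the quotient by $\sigma\times\sigma$ of the blow-up of $Y$ at $F\times F$. It is a smooth projective surface, with two maps $f_1,f_2:L\to C_0$. The exceptional curves form a smooth divisor $\Sigma\subset L$, and $Y^\circ\to L\setminus\Sigma$ is a connected unbranched double cover. Near $\Sigma$ we have the coordinates
\[
z=w_1^2,\qquad u=w_2/w_1,\qquad \Sigma=\{z=0\},
\]
together with those obtained by exchanging the factors.

Let $\nu_1,\nu_2$ be the pull-backs of $\nu$ from the two factors, and put $\al=\Re(\nu_1+\nu_2)$. This is a two-valued 1-form on $L\setminus\Sigma$ without zeros. It is harmonic for every K\"ahler metric on $L$. Near $\Sigma$,
\[
\nu_1+\nu_2=d\big(z^{3/2}(1+u^3)\big).
\]
So $\al$ is a $\ZT$ harmonic 1-form, and its leading coefficient is a nowhere vanishing multiple of $1+u^3$. It has three transverse zeros on each component of $\Sigma$.

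\subsection{The Calabi-Yau neighborhood}
Let $M$ be the holomorphic cotangent bundle of $L$, with tautological form $\lambda$. We identify it with $T^*L$ by taking real parts.

Let $\mathcal V$ be the line bundle on $C_0$ whose sections are the vector fields vanishing at the zeros of $q$. A local holomorphic section $V$ of $\mathcal V$ lifts to $C$ and acts on the first factor of $Y$. It induces a holomorphic vector field $\hat V$ on the corresponding open subset of $L$, tangent to $\Sigma$. For example, $\frac12w_1\pa_{w_1}$ induces $z\pa_z-\frac12u\pa_u$. The formula $\mu(V)=\langle y,\hat V\rangle$ defines a section $\mu$ of the pull-back of $\mathcal V^*$ to $M$.

Let $a$ be a real analytic $(0,1)$-form on $C_0$ with values in $\mathcal V^{3}$. Then $a\mu^3$ is a real analytic complex 1-form on $M$, and we define
\[
\Omega_0=d(\lambda+a\mu^3).
\]
Over $Y^\circ$, in local coordinates $w_1,w_2$ on the factors and dual coordinates $y_1,y_2$,
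\begin{equation}\label{eq_primitive}
\lambda+a\mu^3=y_1\,dw_1+a(w_1)\,y_1^3\,d\bar w_1+y_2\,dw_2 .
\end{equation}
Here we also write $a$ for the lift to $C$. This is a smooth $(0,1)$-form with values in the cube of the tangent bundle of $C$, and it is $O(|w|^4)$ near $F$.

To choose $a$, take a nonzero holomorphic 1-form $\gamma$ on $C_0$ and put $\varphi=\gamma/\nu$ on $C$. This is a nonconstant anti-invariant meromorphic function with at most simple poles, all in $F$. The product $d\varphi\cdot\nu^3$ is invariant and not identically zero. So there is a smooth $a$, supported in a small disc of $C_0$, with
\begin{equation}\label{eq_nonzero}
\int_Cd\varphi\we a\nu^3\neq0 .
\end{equation}
By approximation there is a real analytic $a$ with this property, and we fix it.

A closed complex 2-form $\Omega'$ on a real 8-manifold with $\Omega'^3=0$ and $\Omega'^2\we\bar\Omega'^2$ nowhere zero is holomorphic symplectic for a unique complex structure; see \cite{BDV}. We use the following theorem to produce a metric.

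\begin{theorem}[{\cite[Theorem A]{May}}]\label{thm_mayrand}
Let $\iota:L\to M$ be a complex Lagrangian submanifold of a holomorphic symplectic manifold $(M,\Omega_0)$. Let $\Omega_\tau$ be a real analytic family of holomorphic symplectic forms on $M$, for varying complex structures, which depends holomorphically on $\tau$ near $0\in\C$. Suppose that $\iota^*\Omega_\tau=2i\tau\omega_L$ for a K\"ahler form $\omega_L$ on $L$. Then a neighborhood of $L$ has a hyperk\"ahler structure with $\omega_J+i\omega_K=\Omega_0$ and $\iota^*\omega_I=\omega_L$.
\end{theorem}

\begin{proposition}\label{prop_hk}
A neighborhood $X$ of the zero section of $M$ has a hyperk\"ahler structure with $\omega_J+i\omega_K=\Omega_0$, for which $L$ is complex Lagrangian with its given complex structure.
\end{proposition}
\begin{proof}
The map $(f_1,f_2)$ is the composition of the resolution $L\to Y/(\sigma\times\sigma)$ with a finite map. So for a sufficiently ample line bundle $\mathcal M$ on $C_0$, the bundle $f_1^*\mathcal M\otimes f_2^*\mathcal M\otimes\mathcal O(-\Sigma)$ is ample. The Fubini--Study form defined by a very ample power is a real analytic K\"ahler form $\omega_L$. On $L\setminus\Sigma$ it can be written as
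\[
\omega_L=f_1^*\omega_0+f_2^*\omega_0+i\pa\bar\pa\psi .
\]
Here $\omega_0$ is a real analytic form on $C_0$, and near $\Sigma$ the function $\psi$ is a constant multiple of $\log|z|^2$ plus a real analytic function. Since $\hat V$ is tangent to $\Sigma$, the formula $\kappa(V)=\pa\psi(\hat V)$ defines a real analytic section $\kappa$ of $f_1^*\mathcal V^*$ over all of $L$. Put
\[
\Omega_\tau'=d\big(\lambda+a(\mu+2\tau\kappa)^3\big)+2i\tau\,\pi^*\omega_L .
\]
Over $Y^\circ$, with $y'=y+2\tau\pa\psi$, this equals
\[
\Big[d\big(y_1'dw_1+a\,y_1'^{\,3}d\bar w_1\big)+2i\tau f_1^*\omega_0\Big]+\Big[dy_2'\we dw_2+2i\tau f_2^*\omega_0\Big].
\]
Each bracket involves only three differentials, so it has square zero. Hence $\Omega_\tau'^{\,3}=0$ on $M$. Along the zero section $\Omega_0'=\Omega_0=d\lambda$. So $\Omega_\tau'$ is holomorphic symplectic near $L$ for small $\tau$, and $L$ is complex Lagrangian for $\Omega_0$ with its given complex structure.

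We have $\iota^*\Omega_\tau'=2i\tau(\omega_L+\tau^2d\beta)$ with $\beta=-4i\,a\kappa^3$. We remove the last term by Moser's method. Define a real analytic complex vector field $v_\tau$ on $L$ by
\[
\iota_{v_\tau}(\omega_L+\tau^2d\beta)=-2\tau\beta .
\]
The cotangent lifts of its real and imaginary parts give a complex vector field on $M$ that is tangent to $L$ and holomorphic in $\tau$. Extend all the data holomorphically to a complexification $M^c$ of the real analytic manifold $M$. Near $L$ and for small $\tau$, the vector field generates a holomorphic flow $\phi_\tau$. This flow preserves the complexification of $L$, on which $\phi_\tau^*(\omega_L+\tau^2d\beta)=\omega_L$.

Let $\Omega_\tau$ be the restriction of $\phi_\tau^*\Omega_\tau'$ to $M\subset M^c$. It is closed, real analytic, holomorphic in $\tau$, and has cube zero. It equals $\Omega_0$ at $\tau=0$, so it is holomorphic symplectic near $L$ for small $\tau$. Since $\iota^*\Omega_\tau=2i\tau\omega_L$, Theorem \ref{thm_mayrand} applies.
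\end{proof}

We take $X$ to be a disc bundle, with the Calabi-Yau structure
\[
\big(J,\ \omega_J,\ \Omega=\tfrac12(\omega_I-i\omega_K)^2\big).
\]
On an $I$-complex Lagrangian plane, $\omega_J=\omega_K=0$ and $\Omega=\frac12\omega_I^2$ is the volume form. So such planes are special Lagrangian. In particular $L$ is special Lagrangian, and its induced metric is K\"ahler.

Along $L$ we have $\omega_J=\Re d\lambda$. So a Weinstein chart has the form $(x,y)\mapsto(x+O(|y|),\pm y+O(|y|^2))$ in the coordinates of $M$. Convergence of rescaled supports into $\Gamma_\al$ therefore means the same in the Weinstein chart as in $M$.

\subsection{The obstruction}

\begin{proposition}\label{prop_obstruction}
There are no special Lagrangian cycles $T_i$ in $X$, homologous to $2[L]$, and numbers $t_i\to0^+$, such that every neighborhood of $\Gamma_\al$ contains $m_{t_i}^{-1}(\spt T_i)$ for large $i$.
\end{proposition}
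\begin{proof}
Suppose that such a sequence exists.

\textbf{Step 1: the cycles are holomorphic.} The mass of $T_i$ is
\[
T_i(\Re\Omega)=2\operatorname{Vol}(L)=T_i(\tfrac12\omega_I^2).
\]
By Wirtinger's inequality its tangent planes are $I$-complex and positively oriented. By King's theorem \cite{King}, $\spt T_i$ is then a compact $I$-complex analytic set. As $\omega_J$ vanishes on its tangent planes, so does $\Omega_0$.

\textbf{Step 2: the sheets are products.} Let $D\subset C$ be an invariant union of small closed discs around the points of $F$, and put $Y_1=Y\setminus(D\times D)$. Over the image of $Y_1$, the set $\Gamma_\al$ has two separated sheets. So for large $i$ the cycle $T_i$ splits locally into two parts. Their degrees define a locally constant function on the connected double cover $Y_1$, and they add up to $2$. Hence both degrees are $1$.

By Lemma \ref{lem_sheet}, $T_i$ lifts over $Y_1$ to the graph of a smooth $(1,0)$-form $b=b_1dw_1+b_2dw_2$. Moreover $b/t_i\to\nu_1+\nu_2$ uniformly. The form $b$ is real analytic, because its graph is a complex submanifold for the real analytic complex structure $I$. By \eqref{eq_primitive},
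\begin{equation}\label{eq_closed}
d\big(b_1\,dw_1+a\,b_1^3\,d\bar w_1+b_2\,dw_2\big)=0 .
\end{equation}

The $dw_1\we d\bar w_2$ component says that $b_1$ is holomorphic in the second variable. If the first variable lies outside $D$, the second ranges over the compact curve $C$, so $b_1$ is constant in it. By analyticity, $b_1$ is independent of the second variable on all of $Y_1$. The $dw_1\we dw_2$ and $d\bar w_1\we dw_2$ components now show that $b_2$ is independent of the first variable.

Thus $b$ is the sum of two smooth $(1,0)$-forms defined on all of $C$, which we again call $b_1$ and $b_2$. They satisfy \eqref{eq_closed} on all of $Y$. In particular,
\begin{equation}\label{eq_curve}
d(b_1+ab_1^3)=0\quad\text{on }C,\qquad b_1/t_i\to\nu\quad\text{uniformly}.
\end{equation}

\textbf{Step 3: $b_1$ vanishes on $F$.} The graph of $b$ defines an immersion $G:Y^\circ\to M$ with $G^*\Omega_0=0$. Wherever it lies in $X$, it is an $I$-complex surface \cite[Proposition 1]{Hit}. Consider the set of points of $Y^\circ$ that have a neighborhood mapped by $G$ into $\spt T_i$. It is open and contains $Y_1$. It is also closed: a limit point is mapped into the compact set $\spt T_i\subset X$, and the identity theorem applies near it. As $Y^\circ$ is connected, $G(Y^\circ)\subset\spt T_i$.

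So $b$ is bounded as a 1-form on $L$. In the coordinates $(z,u)$, the coefficient of $dz$ in $b$ is $(b_1+ub_2)/2w_1$. Setting $u=0$ gives $b_1=O(|w_1|)$.

\textbf{Step 4: the contradiction.} Remove small discs around $F$ from $C$, and apply Stokes' theorem to $\varphi\,(b_1+ab_1^3)$. This form is bounded by Step 3, so the boundary terms tend to zero as the discs shrink. Also $d\varphi\we b_1=0$ for reasons of type. By \eqref{eq_curve},
\[
\int_Cd\varphi\we ab_1^3=0 .
\]
The product of $d\varphi$ and $a$ is bounded. So we may divide by $t_i^3$ and pass to the limit, which contradicts \eqref{eq_nonzero}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_obstruction}]
For $n=4$, combine Propositions \ref{prop_support} and \ref{prop_obstruction}.

For $n=4+m$, take $X'=X\times(\C/\mathbb Z)^m$ with the product Calabi-Yau structure. Let $L'=L\times(\R/\mathbb Z)^m$, and pull $\al$ back to $L'$. Suppose that its graph is a blow-up of special Lagrangian cycles $T_i'$ homologous to $2[L']$. By Proposition \ref{prop_support}, their rescaled supports converge into this graph.

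Let $x_1,\dots,x_m$ be the real parts of the flat coordinates. The form $\frac12\omega_I^2\we dx_1\we\dots\we dx_m$ is a calibration, and it calibrates $L'$. As in Step 1, it also calibrates $T_i'$. So the tangent planes of $T_i'$ are products of $\R^m$ with $I$-complex planes in $TX$, and the latter are Lagrangian. Slice $T_i'$ at a generic value of $(x_1,\dots,x_m)$ and push the slice forward to $X$. The result is a special Lagrangian cycle homologous to $2[L]$, supported in the projection of $\spt T_i'$. These cycles contradict Proposition \ref{prop_obstruction}.
\end{proof}

\section{Remarks on the Hypotheses}\label{sec_remarks}

\subsection{Zeros outside the branch locus}
Suppose that $X$ is compact, $n=3$, and $L$ is embedded. Let $\al$ be nondegenerate, and suppose that it has zeros outside $\Sigma$, at each of which $\na\al$ is invertible. For small $(t,c)$, the submanifold $\tL_{t,c}$ then has transverse double points and no other self-intersections. Lee \cite{Lee} proved that such a connected special Lagrangian is a limit of embedded ones. Choosing these close enough to $\tL_{t,0}$ gives cycles with blow-up $\Gamma_\al$ that do not belong to the family. So in this setting the hypothesis on the zeros in Theorem \ref{thm_main} is necessary. We do not classify the additional cycles.

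\subsection{Dependence on the ambient manifold}
If we take $a=0$ in Section \ref{sec_obstruction}, we obtain the Feix--Kaledin metric \cite{Feix,Kal}, with the same induced metric on $L$. In that case $m_t(\Gamma_\al)$ is a singular complex Lagrangian surface, and hence a special Lagrangian cycle, for all small $t$. So whether a degenerate $\ZT$ harmonic 1-form generates a deformation is not determined by $(L,g_L,\al)$. This contrasts with the nondegenerate case.

\subsection{Low dimensions}
When $n=2$, Question \ref{question}(b) has a positive answer. A $\ZT$ harmonic 1-form is then the real part of the square root of a holomorphic quadratic differential. If it has branch points, the genus is at least $2$, and the differential is a limit of differentials with simple zeros. Theorem \ref{thm_HRW} and a diagonal argument give the required sequence. Thus $n=3$ is the only dimension in which we leave Question \ref{question}(b) open. Our example is noncompact, and we do not know an obstructed $\ZT$ harmonic 1-form in a compact Calabi-Yau manifold.

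\begin{thebibliography}{99}
\bibitem{AI} M. Abouzaid and Y. Imagi, \emph{Nearby special Lagrangians}, arXiv:2112.10385.
\bibitem{Alm} F. J. Almgren, Jr., \emph{Almgren's big regularity paper}, World Scientific, 2000.
\bibitem{BDV} F. Bogomolov, R. Deev and M. Verbitsky, \emph{Sections of Lagrangian fibrations on holomorphically symplectic manifolds and degenerate twistorial deformations}, arXiv:2011.00469.
\bibitem{CH} J. Chen and S. He, \emph{Examples of $\mathbb Z/2$-harmonic 1-forms}, arXiv:2609.18915.
\bibitem{DMS} C. De Lellis, P. Minter and A. Skorobogatova, \emph{The fine structure of the singular set of area-minimizing integral currents III}, arXiv:2304.11553.
\bibitem{Don} S. Donaldson, \emph{Deformations of multivalued harmonic functions}, Q. J. Math. 72 (2021), 199--235.
\bibitem{Feix} B. Feix, \emph{Hyperk\"ahler metrics on cotangent bundles}, J. Reine Angew. Math. 532 (2001), 33--46.
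\bibitem{HW} P. Hartman and A. Wintner, \emph{On the local behavior of solutions of non-parabolic partial differential equations}, Amer. J. Math. 75 (1953), 449--476.
\bibitem{HL} R. Harvey and H. B. Lawson, Jr., \emph{Calibrated geometries}, Acta Math. 148 (1982), 47--157.
\bibitem{He} S. He, \emph{The branched deformations of the special Lagrangian submanifolds}, Geom. Funct. Anal. 33 (2023); arXiv:2202.12282.
\bibitem{HRW} S. He, J. Rzemieniecki and T. Walpuski, \emph{Harmonic multi-valued 1-forms and deformations of branched covers of special Lagrangians}, arXiv:2611.32284.
\bibitem{HS} S. He and W. A. Salm, \emph{Metric perturbations and deformations of $k$-nondegenerate $\mathbb Z/2$-harmonic 1-forms}, arXiv:2603.14949.
\bibitem{Hit} N. Hitchin, \emph{The moduli space of complex Lagrangian submanifolds}, Asian J. Math. 3 (1999), 77--91.
\bibitem{Kal} D. Kaledin, \emph{A canonical hyperk\"ahler metric on the total space of a cotangent bundle}, in Quaternionic structures in mathematics and physics (Rome, 1999), 195--230.
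\bibitem{King} J. R. King, \emph{The currents defined by analytic varieties}, Acta Math. 127 (1971), 185--220.
\bibitem{Lee} Y.-I. Lee, \emph{Embedded special Lagrangian submanifolds in Calabi-Yau manifolds}, Comm. Anal. Geom. 11 (2003), 391--423.
\bibitem{LMZ} Y. Li, P. Mashayekhi and Y. Zhang, \emph{Characterisation of some multivalued harmonic functions on $\R^n$}, arXiv:2608.15722.
\bibitem{LPZ} Y. Li, D. Parise and Y. Zhang, \emph{On the regularity of branching loci for $\ZT$-harmonic spinors}, arXiv:2611.21174.
\bibitem{May} M. Mayrand, \emph{Hyperk\"ahler metrics near Lagrangian submanifolds and symplectic groupoids}, arXiv:2011.09282.
\bibitem{McL} R. C. McLean, \emph{Deformations of calibrated submanifolds}, Comm. Anal. Geom. 6 (1998), 705--747.
\bibitem{Sim83} L. Simon, \emph{Lectures on geometric measure theory}, Australian National University, 1983.
\bibitem{Sim93} L. Simon, \emph{Cylindrical tangent cones and the singular set of minimal submanifolds}, J. Differential Geom. 38 (1993), 585--652.
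\bibitem{SW} E. M. Stein and G. Weiss, \emph{On the theory of harmonic functions of several variables I}, Acta Math. 103 (1960), 25--62.
\bibitem{Sun} W. Sun, \emph{Deformations of $\mathbb Z/2\mathbb Z$-harmonic 1-forms via the Banach implicit function theorem}, arXiv:2612.10440.
\bibitem{Tau} C. H. Taubes, \emph{$\mathrm{PSL}(2;\C)$ connections on 3-manifolds with $L^2$ bounds on curvature}, Camb. J. Math. 1 (2013), 239--397.
\end{thebibliography}
\end{document}
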